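\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
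\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bT}{\mathbf{T}}

\title[Ringel duality by localisation]{Ringel duality for classical Lie superalgebras by localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Chen, Cheng and Coulembier on Ringel duality in parabolic category $\cO$ of a classical Lie superalgebra. On modules with a Verma flag, the duality is obtained by localising at one even root vector at a time, passing to the cokernel at each step, and dualising at the end. Its inverse is the same construction with the root vectors in reverse order. The argument does not assume the result for reductive Lie algebras, and it constructs the tilting modules along the way.
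\end{abstract}

\maketitle

\section*{Introduction}

Ringel duality \cite{Ri} turns the tilting objects of a highest weight category into the projective objects of another one. For category $\cO$ the two categories are of the same kind, so that characters of tilting modules are governed by composition multiplicities. Soergel \cite{So} proved this by means of Arkhipov's semiregular bimodule, and Brundan \cite{Br} extended the method to Lie superalgebras. Both work with a $\mZ$-graded algebra generated in degrees $-1,0,1$, a hypothesis which leaves out the periplectic Lie superalgebras. A different proof for blocks of ordinary category $\cO$, by deformation and quasi-hereditary covers, is due to Cruz \cite{Cr}.

Chen, Cheng and Coulembier \cite[Theorem~3.7]{CCC} established Ringel duality for every classical Lie superalgebra and every reduced parabolic subalgebra, with a cohomology functor $\bT$ of a twisting functor as the duality functor. Their proof starts from the corresponding theorem for the even part \cite[Theorem~8.1]{CM2}. The inverse of $\bT$ is described there through completion functors \cite{AS}, which have analogues for superalgebras \cite{CC}. The equivalence is then transported along induction, and its effect on Verma modules is found by comparing characters inside tilting modules constructed beforehand.

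The purpose of this paper is to prove all parts of that theorem, for the same functor $\bT$, without any of these ingredients. For an even root vector $f$, let $S_fM$ be the cokernel of the localisation map $M\to M_f$, and write $\vee$ for the restricted dual. Dualising the sequence $0\to M\to M_f\to S_fM\to 0$ shows, under a mild condition on weights, that $M\mapsto (S_fM)^\vee$ is an involution. It follows that
$$M\mapsto (S_{f_d}\cdots S_{f_1}M)^\vee\qquad\mbox{and}\qquad M\mapsto (S_{f_1}\cdots S_{f_d}M)^\vee$$
are inverse to each other, provided the condition holds at each step. For a suitably ordered basis $f_1,\dots,f_d$ of the even part of the opposite nilradical, one PBW computation verifies the condition and shows that both functors take Verma modules to Verma modules. The theorem is a formal consequence. Beyond the PBW theorem and Ore localisation, we use only the basic properties of category $\cO$.

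Several ideas come from earlier work. The functors $S_f$, and their iteration along a chain of nilpotent subalgebras, are due to Arkhipov \cite{Ar}; see also \cite[Theorem~6.1]{AL}. The involution above is a graded form of Matlis' correspondence between torsion-free and divisible modules \cite{Mat}. It is also an elementary counterpart of the theorem of Andersen and Stroppel \cite[Section~4]{AS} that a derived twisting functor is inverted by its conjugate under duality. Characters of twisted parabolic Verma modules were computed in \cite{Mu}, and the passage from a duality on Verma flags to tilting modules follows \cite{So}. Our contribution is the observation that the one-step involution and the reversal of the order suffice for the whole theorem.

Section~\ref{SecPrel} fixes notation and recalls a standard criterion for Verma flags. The duality is constructed in Section~\ref{SecLoc}. In Section~\ref{SecRingel} we identify it with the one given by $\bT$ and deduce Ringel duality, which is Theorem~\ref{ThmMain}.

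\section{Preliminaries}\label{SecPrel}

We work over $\mC$. Modules are $\mZ_2$-graded and morphisms are even. The notation is that of \cite{CCC}.

\subsection{Parabolic decompositions}
Let $\fg$ be a {\bf classical} Lie superalgebra, meaning that $\fg$ is finite dimensional and semisimple as a $\fg_\oa$-module. Fix a triangular decomposition $\fg_\oa=\fn_\oa^-\oplus\fh\oplus\fn_\oa^+$, with Borel subalgebra $\fb_\oa=\fh\oplus\fn_\oa^+$, Weyl group $W$ and longest element $w_0$. All $\fg$-modules are semisimple over $\fh$. A {\bf weight} is an element of $\fh^\ast\times\mZ_2$, so that it records parity. The group $W$ and linear forms on $\fh^\ast$ ignore the second factor.

Fix $H\in\fh$ and set $\deg\lambda=\mathrm{Re}\,\lambda(H)$. The weight spaces of negative, zero and positive degree give a decomposition
$$\fg=\fu^-\oplus\fl\oplus\fu^+,\qquad \fp=\fl\oplus\fu^+,\qquad \fp^-=\fl\oplus\fu^-.$$
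We assume that $\fp\supset\fb_\oa$ and that $\fp$ is {\bf reduced}, that is, $\fl=\fl_\oa$. Let $w_0^\fp$ be the longest element of the Weyl group of $\fl$. The element $-w_0H$ defines another such subalgebra $\hat\fp=\hat\fl\oplus\hat\fu^+$, and $w_0$ maps the weights of $\fu^\pm$ to those of $\hat\fu^\mp$. We write $2\rho(\fu^\pm)$ for the sum of the weights of $\fu^\pm_\oa$ minus the sum of the weights of $\fu^\pm_\ob$, with multiplicities. This is the weight of a one-dimensional $\fl$-module, formed from top exterior powers.

Each $w\in W$ lifts to an automorphism of $\fg$ which is a product of exponentials of even root vectors. Twisting a module $M$ by it gives a module ${}^wM$, whose weights are the images under $w$ of those of $M$. Two lifts differ by an automorphism which scales root spaces by a character of the root lattice. Such a character extends to a homomorphism $\fh^\ast\to\mC^\times$, so ${}^wM$ is independent of the lift up to natural isomorphism. We set
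$$M^\vee=\bigoplus_\lambda (M_\lambda)^\ast\subset M^\ast\qquad\mbox{and}\qquad \bD M={}^{w_0}(M^\vee).$$
Both functors are exact, and both square to the identity on modules with finite-dimensional weight spaces.

\subsection{Parabolic category $\cO$}
Let $\cO=\cO(\fg,\fp_\oa)$ be the category of $\fg$-modules whose restriction to $\fg_\oa$ lies in the parabolic category $\cO(\fg_\oa,\fp_\oa)$ of \cite[Chapter~9]{Hu}. By restriction, its objects have finite length and finite-dimensional weight spaces, and $\bD$ is an anti-equivalence from $\cO$ to $\cO(\fg,\hat\fp_\oa)$. The functor $\Ind=\Ind^\fg_{\fg_\oa}$ is left adjoint to restriction. Hence $\cO$ has enough projectives, and the category $\cP(\fg,\fp_\oa)$ of projectives consists of the direct summands of modules $\Ind P$ with $P\in\cP(\fg_\oa,\fp_\oa)$.

Let $X_{\fp_\oa}$ be the set of highest weights $\kappa$ of the finite-dimensional simple $\fl$-modules $L_\fl(\kappa)$. We put
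$$\Delta^\fp(\kappa)=\Ind^\fg_\fp L_\fl(\kappa),$$
and let $\nabla^\fp(\kappa)$ be the sum of the weight spaces of $\Coind^\fg_{\fp^-}L_\fl(\kappa)$. Since the dual of an induced module is coinduced,
\begin{equation}\label{eqD}
\bD\Delta^\fp(\kappa)\cong\nabla^{\hat\fp}(-w_0\kappa).
\end{equation}
The simple objects of $\cO$ are the tops $L^\fp(\kappa)$ of the modules $\Delta^\fp(\kappa)$, and their projective covers are denoted by $P^\fp(\kappa)$. Write $\mu\le_\fp\kappa$ if $\mu-\kappa$ is a sum of weights of $\fu^-$ and negatives of weights of $\fu^+$. With this order $\cO$ is a highest weight category $\cO(\fg,\fp)$, with standard objects $\Delta^\fp(\kappa)$ and costandard objects $\nabla^\fp(\kappa)$; see \cite{Ma}.

Let $\cF(\Delta^\fp)$ and $\cF(\nabla^\fp)$ be the categories of modules with a finite filtration by standard, respectively costandard, objects. The following criterion is well known. We include the proof for completeness.

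\begin{lem}\label{LemFlag}
For $M\in\cO$ the following are equivalent:
\begin{enumerate}[(a)]
\item $M\in\cF(\Delta^\fp)$;
\item $H_1(\fu^-,M)=0$;
\item $\Ext^1_\cO(M,\nabla^\fp(\mu))=0$ for all $\mu$.
\end{enumerate}
The category $\cF(\Delta^\fp)$ contains the projectives and is closed under direct summands and kernels of epimorphisms. Moreover, $M\in\cF(\nabla^\fp)$ if and only if $\Ext^1_\cO(\Delta^\fp(\mu),M)=0$ for all $\mu$.
\end{lem}
\begin{proof}
Degrees in $M$ are bounded above. By the graded Nakayama lemma, (b) therefore says that $M$ is free over $U(\fu^-)$ on weight vectors. This follows from (a). Conversely, if $M\neq0$ is free, a simple $\fl$-submodule of highest degree generates a standard submodule with free quotient, so (a) follows by induction on the length.

Condition (b) passes to summands and, since free modules have no higher homology, to kernels of epimorphisms. It holds for projectives, because $\Ind P$ is filtered by modules $\Ind^\fg_\fp\Ind^\fp_{\fp_\oa}L_\fl(\mu)$, which are free over $U(\fu^-)$. Now apply the adjunction $\Hom_\fg(N,\nabla^\fp(\mu))\cong\Hom_\fl(N/\fu^-N,L_\fl(\mu))$ to a short exact sequence ending in $M$ with projective middle term. As $\fl$ acts semisimply, we get
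$$\Ext^1_\cO(M,\nabla^\fp(\mu))\cong\Hom_\fl(H_1(\fu^-,M),L_\fl(\mu)),$$
so (b) and (c) are equivalent. The last claim follows by applying $\bD$.
\end{proof}

\subsection{Tilting modules}\label{SecTilt}
A module in $\cF(\Delta^\fp)\cap\cF(\nabla^\fp)$ is called {\bf tilting}. We denote by $T^\fp(\kappa)$ the indecomposable tilting module which contains $\Delta^\fp(\kappa)$ with quotient in $\cF(\Delta^\fp)$. We denote by $\cT(\fg,\fp_\oa)$ the category of direct summands of modules $\Ind T$, with $T$ tilting in $\cO(\fg_\oa,\fp_\oa)$. The existence and uniqueness of $T^\fp(\kappa)$, and the fact that $\cT(\fg,\fp_\oa)$ is the category of all tilting modules, will be obtained in the proof of Theorem~\ref{ThmMain}.

Let $\{T_i\}$ represent the indecomposable tilting modules. The {\bf Ringel dual} of $\cO(\fg,\fp)$, in the sense of \cite[Section~4]{BS}, is the category of finite-dimensional right modules over the locally unital algebra $\bigoplus_{i,j}\Hom_\fg(T_i,T_j)$. It carries the opposite order, and its standard objects are $\bigoplus_i\Hom_\fg(T_i,\nabla^\fp(\mu))$.

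\section{Localisation and duality}\label{SecLoc}

\subsection{One root vector}
Let $f\in\fg_\oa$ be a root vector and $\fa\subset\fg$ a subalgebra containing it. As $\ad f$ is nilpotent, the powers of $f$ form an Ore set in $U(\fa)$, and
$$U(\fa)_f\;\cong\;\mC[f^{\pm1}]\otimes_{\mC[f]}U(\fa)\;\cong\;U(\fa)\otimes_{\mC[f]}\mC[f^{\pm1}].$$
For an $\fa$-module $M$ we set
$$M_f=U(\fa)_f\otimes_{U(\fa)}M\qquad\mbox{and}\qquad S_fM=\mathrm{coker}(M\to M_f).$$
Localisation is exact. By the snake lemma, $S_f$ preserves any short exact sequence on whose third term $f$ acts injectively. For $f\in\fc\subset\fa$, the first description of $U(\fa)_f$ shows that $S_f$ commutes with restriction to $\fc$. The second gives $U(\fa)_f\cong U(\fa)\otimes_{U(\fc)}U(\fc)_f$, and hence
\begin{equation}\label{eqInd}
S_f\circ\Ind^\fa_\fc\;\cong\;\Ind^\fa_\fc\circ\, S_f.
\end{equation}

\begin{lem}\label{LemInv}
Let $M$ be a $\fg$-module such that $f$ acts injectively on $M$ and locally nilpotently on $M^\vee$. Then there is a natural isomorphism
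$$S_f\big((S_fM)^\vee\big)\;\cong\; M^\vee.$$
\end{lem}
\begin{proof}
The dual of $0\to M\to M_f\to S_fM\to0$ is the exact sequence
$$0\to (S_fM)^\vee\to (M_f)^\vee\to M^\vee\to 0.$$
Here $f$ acts bijectively on the middle term, and the last term localises to zero. So the first map is the localisation map of $(S_fM)^\vee$, and its cokernel is $M^\vee$.
\end{proof}

\subsection{Parabolic Verma modules}

\begin{df}
An ordered basis $f_1,\dots,f_d$ of $\fu_\oa^-$, consisting of root vectors of weights $\beta_1,\dots,\beta_d$, is {\bf convex} if for each $0\le j\le d$ there is a real linear form $\xi_j$ on $\fh^\ast$ with $\xi_j(\beta_i)<0$ for $i\le j$ and $\xi_j(\beta_i)>0$ for $i>j$.
\end{df}

The reverse of a convex basis is convex, as we can negate the forms. We will obtain convex bases from reduced expressions in Section~\ref{SecTw}. For now we fix one, and write
$$M^{(j)}=S_{f_j}\cdots S_{f_1}M\qquad\mbox{and}\qquad \kappa'=-w_0^\fp\kappa+2\rho(\fu^-).$$
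The map $\kappa\mapsto\kappa'$ is an involution of $X_{\fp_\oa}$, and $\ch L_\fl(\kappa')=e^{2\rho(\fu^-)}\ch L_\fl(\kappa)^\ast$.

\begin{lem}\label{LemVerma}
Let $M=\Delta^\fp(\kappa)$.
\begin{enumerate}[(i)]
\item For $1\le j\le d$, the element $f_j$ acts injectively on $M^{(j-1)}$ and locally nilpotently on $(M^{(j-1)})^\vee$.
\item We have $(M^{(d)})^\vee\cong\Delta^\fp(\kappa')$.
\end{enumerate}
\end{lem}
\begin{proof}
Complete the basis to one of $\fu^-$ by odd root vectors $f_{d+1},\dots,f_r$, whose weights satisfy $\deg\beta_{d+1}\le\dots\le\deg\beta_r$. Let $\fk_j$ be the span of $f_1,\dots,f_j$. Then $[\fk_j,\fk_j]\subset\fk_{j-1}$. Indeed, for $j\le d$ the space $\fk_j$ is the subalgebra of $\fu^-_\oa$ on which $\xi_j$ is negative, and $[f_i,f_j]$ does not have weight $\beta_j$. For $j>d$, an even bracket lies in $\fk_d$ and an odd bracket has degree less than $\deg\beta_j$.

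Starting from the graded vector space $Q_0=L_\fl(\kappa)$, define $\fk_j$-modules graded by weights:
$$Q_j=\begin{cases}
S_{f_j}\Ind^{\fk_j}_{\fk_{j-1}}Q_{j-1}=\bigoplus_{a\ge1}f_j^{-a}\otimes Q_{j-1}&\mbox{if $j\le d$,}\\[3pt]
\Ind^{\fk_j}_{\fk_{j-1}}Q_{j-1}=(1\otimes Q_{j-1})\oplus (f_j\otimes Q_{j-1})&\mbox{if $j>d$.}
\end{cases}$$
As a $\fu^-$-module, $M=U(\fu^-)\otimes Q_0$. So \eqref{eqInd} gives
$$M^{(j)}\cong \Ind^{\fu^-}_{\fk_j}Q_j\quad\mbox{for $j\le d$,}\qquad\mbox{and in particular}\quad M^{(d)}\cong Q_r.$$

By the PBW theorem, $M^{(j-1)}$ is the direct sum of the spaces $f_j^{b_j}\cdots f_r^{b_r}\otimes Q_{j-1}$, so $f_j$ acts injectively. The weights of $M^{(j-1)}$ are of the form
$$\mu-\sum_{i<j}a_i\beta_i+\sum_{j\le i\le d}b_i\beta_i,\qquad a_i,b_i\ge0,$$
with $\mu$ in a finite set. Thus $\xi_{j-1}$ is bounded below on them. Since $\xi_{j-1}(\beta_j)>0$, for each $\lambda$ the weight $\lambda-k\beta_j$ does not occur when $k$ is large. This proves (i).

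For (ii), let $z_j=f_j^{-1}$ for $j\le d$ and $z_j=f_j$ for $j>d$. We claim that the invariants satisfy
\begin{equation}\label{eqSoc}
Q_j^{\fk_j}\;\subset\; z_j\otimes Q_{j-1}^{\fk_{j-1}}.
\end{equation}
In both cases the kernel of $f_j$ on $Q_j$ lies in $z_j\otimes Q_{j-1}$. For homogeneous $x\in\fk_{j-1}$ and $q\in Q_{j-1}$ we have
$$x(z_j\otimes q)=\begin{cases}
f_j^{-1}\otimes xq+\sum_{k\ge1}f_j^{-k-1}\otimes \big((\ad f_j)^kx\big)q&\mbox{if $j\le d$,}\\[3pt]
\pm f_j\otimes xq+1\otimes[x,f_j]q&\mbox{if $j>d$.}
\end{cases}$$
This vanishes only if $xq=0$, which proves \eqref{eqSoc}. Hence the $\fu^-$-invariants of $Q_r$ lie in $Z=z_r\otimes\cdots\otimes z_1\otimes Q_0$. The space $Z$ is the part of $Q_r$ of lowest degree, and $\ch Z=e^{-2\rho(\fu^-)}\ch L_\fl(\kappa)$.

Set $N=(M^{(d)})^\vee$. Its part of highest degree is $Z^\ast$. This is an $\fl$-submodule killed by $\fu^+$, and it is isomorphic to $L_\fl(\kappa')$ because it has the same character. We obtain a morphism $\Delta^\fp(\kappa')\to N$. Dualising $Q_r^{\fu^-}\subset Z$ gives $N=Z^\ast+\fu^-N$, so this morphism is surjective, by descending induction on the degree. Finally, the description of $Q_r$ gives
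$$\ch N=\ch Z^\ast\prod_{i\le d}(1-e^{\beta_i})^{-1}\prod_{i>d}(1+e^{\beta_i})=\ch\Delta^\fp(\kappa'),$$
so it is an isomorphism.
\end{proof}

\subsection{Modules with a Verma flag}
A functor on $\cF(\Delta^\fp)$ is called exact if it preserves the short exact sequences whose three terms lie in $\cF(\Delta^\fp)$.

\begin{prop}\label{PropE}
The formulas
$$\bE M=(S_{f_d}\cdots S_{f_1}M)^\vee\qquad\mbox{and}\qquad \bE' M=(S_{f_1}\cdots S_{f_d}M)^\vee$$
define mutually inverse exact contravariant autoequivalences of $\cF(\Delta^\fp)$. Both send $\Delta^\fp(\kappa)$ to $\Delta^\fp(\kappa')$.
\end{prop}
\begin{proof}
Suppose that $M\mapsto M^{(j-1)}$ is exact on $\cF(\Delta^\fp)$. The two properties in Lemma~\ref{LemVerma}(i) are stable under extensions, so they hold for all $M\in\cF(\Delta^\fp)$. The first of them makes $M\mapsto M^{(j)}$ exact. By induction $\bE$ is exact, and by Lemma~\ref{LemVerma}(ii) it preserves $\cF(\Delta^\fp)$.

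Lemma~\ref{LemInv} now applies at every step and gives $S_{f_j}\big((M^{(j)})^\vee\big)\cong (M^{(j-1)})^\vee$. Using this for $j=d,\dots,1$, we find natural isomorphisms
$$S_{f_1}\cdots S_{f_d}\,\bE M\cong M^\vee\qquad\mbox{and thus}\qquad \bE'\bE M\cong M.$$
The reversed basis is convex as well, so the same holds with $\bE$ and $\bE'$ interchanged.
\end{proof}

\section{Ringel duality}\label{SecRingel}

\subsection{Twisting functors}\label{SecTw}
For a simple root $\alpha$ of $\fg_\oa$ with reflection $s$, the {\bf twisting functor} on $\cO(\fg,\fb_\oa)$ is $T_sM={}^s(S_fM)$, where $0\ne f\in\fg_\oa^{-\alpha}$. The functor $T_{w_0}$ is their composite along a reduced expression of $w_0$, which may be chosen freely \cite[Lemma~5.3]{CM1}. As in \cite{CCC}, we let $\bT$ be the restriction to $\cO(\fg,\fp_\oa)$ of the left derived functor $\cL_mT_{w_0}$, where $m=\ell(w_0^\fp)$.

Choose a reduced expression $w_0=s_n\cdots s_1$ with $s_m\cdots s_1=w_0^\fp$, and let $\alpha_j$ be the simple root of $s_j$. Let $e_j\in\fn^-_\oa$ be a root vector for the root $-s_1\cdots s_{j-1}\alpha_j$. Moving all twists to the left gives
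$$T_{w_0}M\cong{}^{w_0}(S_{e_n}\cdots S_{e_1}M).$$
The negative roots which $s_j\cdots s_1$ makes positive are exactly those of $e_1,\dots,e_j$. Composing $s_j\cdots s_1$ with minus the height function therefore gives forms which show that $e_1,\dots,e_n$ is a convex basis of $\fn_\oa^-$. Furthermore, $e_1,\dots,e_m$ lie in $\fl$, and
$$(f_1,\dots,f_d):=(e_{m+1},\dots,e_n)$$
is a convex basis of $\fu^-_\oa$. We use this basis to define $\bE$.

\begin{lem}\label{LemT}
For $M\in\cO(\fg,\fp_\oa)$ we have a natural isomorphism $\bT M\cong{}^{w_0}(S_{f_d}\cdots S_{f_1}M)$. In particular, $\bD\bT\cong\bE$ and $\bT\circ\Ind\cong\Ind\circ\,\bT$.
\end{lem}
\begin{proof}
Let $C^0$ be a projective resolution of $M$ in $\cO(\fg,\fb_\oa)$, and define complexes $C^j=S_{e_j}C^{j-1}$. Then $\bT M\cong{}^{w_0}H_m(C^n)$. A generic element of the dominant chamber defines a reduced parabolic subalgebra $\fb$ with even part $\fb_\oa$, and the terms of $C^0$ lie in $\cF(\Delta^\fb)$ by Lemma~\ref{LemFlag}. By the proof of Proposition~\ref{PropE} for $\fb$, the element $e_j$ acts injectively on $C^{j-1}$. The long exact homology sequence of
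$$0\to C^{j-1}\to (C^{j-1})_{e_j}\to C^j\to0$$
thus yields natural short exact sequences
$$0\to S_{e_j}H_k(C^{j-1})\to H_k(C^j)\to \Gamma_{j}H_{k-1}(C^{j-1})\to0,$$
where $\Gamma_j$ takes the submodule on which $e_j$ is locally nilpotent.

For $j\le m$ we have $e_j\in\fl$, so $\Gamma_jM=M$ and $S_{e_j}M=0$. Hence the homology of $C^m$ is $M$, placed in degree $m$. For $j>m$ it follows inductively that $C^j$ has no homology below degree $m$ and that $H_m(C^j)\cong S_{e_j}H_m(C^{j-1})$. This proves the formula. The remaining claims follow from $w_0^2=1$ and \eqref{eqInd}.
\end{proof}

\subsection{The main theorem}
We can now prove \cite[Theorem~3.7]{CCC}.

\begin{thm}\label{ThmMain}
Let $\fg$ be a classical Lie superalgebra and $\fp\supset\fb_\oa$ a reduced parabolic subalgebra. In the formulas below, $\kappa\in X_{\fp_\oa}$ is arbitrary.
\begin{enumerate}[(i)]
\item The functor $\bT$ induces an equivalence $\cP(\fg,\fp_\oa)\to\cT(\fg,\hat\fp_\oa)$, and
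$$\bD\bT P^\fp(\kappa)\cong T^\fp(-w_0^\fp\kappa+2\rho(\fu^-)).$$
\item It induces an exact equivalence $\cF(\Delta^\fp)\to\cF(\nabla^{\hat\fp})$, and
$$\bT\Delta^\fp(\kappa)\cong\nabla^{\hat\fp}(w_0w_0^\fp\kappa-2\rho(\hat\fu^+)).$$
\item Each of $\cO(\fg,\fp)$ and $\cO(\fg,\hat\fp)$ is the Ringel dual of the other.
\item The composite $\bD\bT$ is a contravariant autoequivalence of $\cF(\Delta^\fp)$, and
$$\bD\bT\Delta^\fp(\kappa)\cong\Delta^\fp(-w_0^\fp\kappa+2\rho(\fu^-)).$$
\end{enumerate}
\end{thm}
\begin{proof}
Part (iv) is Proposition~\ref{PropE} together with Lemma~\ref{LemT}. Part (ii) follows from $\bT\cong\bD\bE$ and \eqref{eqD}, since $-w_0\kappa'=w_0w_0^\fp\kappa-2\rho(\hat\fu^+)$.

We turn to (i). By Lemma~\ref{LemFlag}, a module in $\cF(\Delta^\fp)$ is projective if and only if all short exact sequences in $\cF(\Delta^\fp)$ ending in it split. It is tilting if and only if all those starting in it split. The functors $\bE$ and $\bE'$ exchange these two conditions. So $\bE$ is an anti-equivalence from the projective to the tilting modules of $\cO(\fg,\fp)$, and $\bT\cong\bD\bE$ is an equivalence from $\cP(\fg,\fp_\oa)$ to the tilting modules of $\cO(\fg,\hat\fp)$.

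This applies to $\fg_\oa$ as well. The projectives for $\fg$ are the summands of induced projectives, and $\bT$ commutes with $\Ind$. Hence the tilting modules of $\cO(\fg,\hat\fp)$ are the summands of induced tilting modules, that is, the objects of $\cT(\fg,\hat\fp_\oa)$.

The kernel of $P^\fp(\kappa)\to\Delta^\fp(\kappa)$ lies in $\cF(\Delta^\fp)$. Therefore the indecomposable tilting module $\bE P^\fp(\kappa)$ contains $\Delta^\fp(\kappa')$ with quotient in $\cF(\Delta^\fp)$. Conversely, $\bE'$ takes any indecomposable tilting module with this property to an indecomposable projective which maps onto $\Delta^\fp(\kappa)$, and thus to $P^\fp(\kappa)$. So $T^\fp(\kappa')$ exists, is unique, and is isomorphic to $\bD\bT P^\fp(\kappa)$.

For (iii), note that by (i) the modules $\bT P^\fp(\kappa)$ represent the indecomposable tilting modules of $\cO(\fg,\hat\fp)$, and
$$\bigoplus_{\kappa,\nu}\Hom_\fg(\bT P^\fp(\kappa),\bT P^\fp(\nu))\;\cong\;\bigoplus_{\kappa,\nu}\Hom_\fg(P^\fp(\kappa),P^\fp(\nu)).$$
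The functor $\bigoplus_\kappa\Hom_\fg(P^\fp(\kappa),-)$ identifies $\cO(\fg,\fp_\oa)$ with the finite-dimensional right modules over this algebra, that is, with the Ringel dual of $\cO(\fg,\hat\fp)$. By (ii), it sends $\Delta^\fp(\mu)$ to the standard object
$$\bigoplus_\kappa\Hom_\fg\big(\bT P^\fp(\kappa),\nabla^{\hat\fp}(-w_0\mu')\big).$$
The bijection $\mu\mapsto-w_0\mu'$ takes $\le_\fp$ to the opposite of $\le_{\hat\fp}$, because $w_0w_0^\fp$ maps the weights of $\fu^\pm$ to those of $\hat\fu^\mp$. So we have an equivalence of highest weight categories. The roles of $\fp$ and $\hat\fp$ can be interchanged, which completes the proof.
\end{proof}

The character formula for tilting modules, \cite[Corollary~3.8]{CCC}, follows in the usual way.

\begin{cor}
For all $\lambda,\mu\in X_{\fp_\oa}$ we have
$$(T^\fp(\lambda):\Delta^\fp(\mu))=[\nabla^\fp(-w_0^\fp\mu+2\rho(\fu^-)):L^\fp(-w_0^\fp\lambda+2\rho(\fu^-))].$$
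\end{cor}
\begin{proof}
Applying $\bE$ to a Verma flag of $P^\fp(\lambda')$ shows that the left-hand side is $(P^\fp(\lambda'):\Delta^\fp(\mu'))$. By Lemma~\ref{LemFlag} and the adjunction in its proof, this equals $\dim\Hom_\fg(P^\fp(\lambda'),\nabla^\fp(\mu'))$, which is the right-hand side.
\end{proof}

\begin{rem}
The computation in Lemma~\ref{LemVerma} takes place entirely over $\fu^-$. The subalgebra $\fu^+$ enters only through the fact that it raises degrees. This is why no condition on generators of $\fg$, and no symmetry between the roots of $\fu^+$ and $\fu^-$, is needed, and why the periplectic Lie superalgebras require no separate treatment.
\end{rem}

\end{document}
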